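# Robust Capital Budgeting with Forecasts and Contractible Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** A headquarters without priors allocates capital through a manager who knows the project's returns and enjoys its scale. Hu, Li, Ye, and Zou (2026) find the minimax-regret policy when investment is deterministic and pay ignores output. We remove both restrictions and solve the problem for all parameters. An optimal mechanism caps spending, adds arbitrarily little noise to the requested investment, and rewards restraint when output confirms a forecast that expansion would not pay. It strictly improves on their policy unless marginal private benefits can reach twice the cost of investment. Neither noise nor contractible output attains this optimum alone. We also settle their open question of whether deterministic output-contingent contracts can always approach it. They cannot, and their advantage over investment-only contracts vanishes as potential productivity grows.

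## 1 Introduction

A bonus for leaving capital unspent has two effects. It restrains a manager who would enlarge a poor project, and it tempts a manager with a good project to stop early. Headquarters would like to pay it only in the first case. Realized profit is of limited help, because the two cases differ in the return on the *next* unit of capital. A profitable project may be well past its best scale, or far short of it. How much can headquarters guarantee when it observes the level of profit but cares about its slope?

We study this question in the model of Hu, Li, Ye, and Zou (2026), henceforth HLYZ. Their main result gives the least worst-case regret of a deterministic procedure whose payments depend only on investment. They also prove a lower bound for deterministic contracts that use output, and they approach that bound when potential productivity is low. They leave open whether the bound is sharp elsewhere and whether any such contract attains it.

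First, we allow every mechanism, including lotteries over investment and payments based on reports and output. The minimax regret then equals the HLYZ bound for all parameters, and it is attained. The manager submits a funding request and a forecast of profit at each scale. Headquarters perturbs the request slightly and checks the forecast at the realized investment. A forecast that is right at a random point almost surely has the right slope there, so pay can depend on marginal profit. The regret guarantee holds for almost every realization of the lottery.

Next, we ask whether both instruments are needed. Lotteries without output-contingent pay are worthless. Deterministic output-contingent contracts never attain the optimum, except where a bare spending cap already does. They approach it on a strictly larger region than HLYZ identify, but stay bounded away from it once potential productivity is high. We find the boundary exactly when private benefits are small, and within a factor of three in general.

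**Related literature.** Harris and Raviv (1996) and Bernardo, Cai, and Luo (2001) analyze capital budgeting with an empire-building manager under a prior. Minimax regret has been applied to pricing by Bergemann and Schlag (2008), and to project choice and regulation by Guo and Shmaya (2023, 2025). The closest paper is HLYZ. The model, the two environments behind the lower bound, and the idea of rewarding restraint at half the maximal private benefit are theirs. Our contribution is to attain that bound everywhere and to show that deterministic contracts cannot.

Randomization also matters in robust delegation without transfers (He et al., 2026; Jia, 2026), where it spreads losses across states. Here it tests a report, and an arbitrarily small amount suffices. This use is closer to Rahman (2012), whose principal randomizes secretly and rewards a report that matches the outcome. Bonuses tied to a manager's own target go back at least to Weitzman (1976).

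Section 2 sets out the model and the known results. Section 3 solves the unrestricted problem. Section 4 treats deterministic contracts, and Section 5 concludes. The appendices contain the proofs.

## 2 Model

### 2.1 Investment, information, and preferences

Investment is $k\in[0,K]$. An *environment* $(\pi,b)$ consists of operating profit $\pi(k)$ and the manager's private benefit $b(k)$. Both functions are continuous, concave, and zero at zero. The slopes of $\pi$ lie in $[-1,\alpha]$ and those of $b$ in $[0,B]$, where $\alpha,B>0$ are known. Only the manager knows the environment.

In the notation of HLYZ, $\pi(k)=q(k)/(1+r)-k$ for an output function $q$, so observing output is the same as observing profit. With payment $w\ge0$, headquarters receives $\pi(k)-w$ and the manager receives $\pi(k)+b(k)+w$. Both are risk neutral.

### 2.2 Mechanisms and regret

A *mechanism* assigns to each message a lottery over investment and a nonnegative payment. The payment may depend on the message, the realized investment, and realized profit. We require that some message lead to zero investment and that the manager have a best response with finite payoff in every environment.

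Let $V:=\max_{[0,K]}\pi$. Realized regret is $V-\pi(k)+w$. A mechanism's *worst-case regret* is the supremum of expected regret over environments and best responses.

A *deterministic contract* is a closed menu $\mathcal K\subseteq[0,K]$ containing zero, together with a finite, nonnegative, upper-semicontinuous payment $w(k,p)$, defined for $k\in\mathcal K$ and $-k\le p\le\alpha k$. The manager picks $k$ and is paid $w(k,\pi(k))$. This is the class in Appendix E of HLYZ. We write $\mathcal R^D$ for the infimum of worst-case regret over it.

### 2.3 Known benchmarks

Let $\mathcal R^*$ be the least worst-case regret of a deterministic contract whose payment ignores $p$. Proposition 2 of HLYZ gives three cases.

- If $B\ge\min\{1+\alpha,2\}$, then $\mathcal R^*=\alpha K/(1+\alpha)$.
- Otherwise, if $\alpha<B/3$, then $\mathcal R^*=\alpha(1-\alpha/B)K$.
- In the remaining case, $\mathcal R^*=\alpha(1-\zeta)K$, where $\zeta\in[\kappa_*,1)$ solves
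$$
\alpha(1-\zeta)=\frac B2\Big[\zeta+\frac{\kappa_*^2(1-2\kappa_*)}{\zeta}\Big],\qquad \kappa_*:=\max\Big\{\frac13,\,1-\frac1B\Big\}. \tag{1}
$$

Define
$$
\gamma:=\min\{B/2,1\},\qquad c:=\frac{\alpha K}{\alpha+\gamma},\qquad \underline{\mathcal R}:=\gamma c=\alpha(K-c).
$$
HLYZ show that $\underline{\mathcal R}\le\mathcal R^D\le\mathcal R^*$, and that the three coincide when $B\ge2$. For $B<2$, they prove $\mathcal R^D=\underline{\mathcal R}$ under the restriction $\alpha\le B/(2-B)$ (their Lemma E.1, Proposition E.1, and Corollary 5).

## 3 Least Regret Mechanism Design

### 3.1 The role of forecasts

The lower-bound argument of HLYZ extends to lotteries. Fix a mechanism, and let $\bar k$ be the supremum of expected investment over its messages. If $\pi(k)=\alpha k$, regret is at least $\alpha(K-\bar k)$. If $\pi(k)=-\gamma k$ and $b(k)=2\gamma k$, regret equals the manager's payoff, which is at least $\gamma\bar k$. Worst-case regret is therefore at least
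$$
\max\{\alpha(K-\bar k),\ \gamma\bar k\}\ \ge\ \underline{\mathcal R}. \tag{2}
$$

To meet this bound, headquarters would like to pay $\gamma(c-k)$ exactly when marginal profit is nonpositive. The following procedure makes marginal profit contractible. Suppose $B<2$, and fix any
$$
0<\eta\le\frac{\gamma}{2\max\{1,\alpha\}}.
$$

**The forecast mechanism.** The manager may decline the project, in which case investment and pay are zero. Otherwise she submits a request $a\in[0,c]$ and a forecast $f$, which can be any admissible profit function. Headquarters draws $k$ uniformly from $[a,\ a+\eta(c-a)]$. If realized profit differs from $f(k)$, it pays nothing. If the two agree, it pays $W(k,-f'_+(k))$, where
$$
W(k,\ell):=\begin{cases}(c-k)\big[\gamma-2\eta(\ell-\gamma)^+\big],&\ell\ge0,\\[2pt] 0,&\ell<0.\end{cases} \tag{3}
$$
Here $\ell$ is the forecast marginal loss from expansion. Since $\ell\le1$ and $2\eta\le\gamma$, payments lie in $[0,\underline{\mathcal R}]$.

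### 3.2 Optimal policy

**Proposition 1.** *For all $\alpha,B>0$, the minimum worst-case regret over all mechanisms exists and equals*
$$
\underline{\mathcal R}=\frac{\alpha\min\{B,2\}}{2\alpha+\min\{B,2\}}\,K.
$$

*(i) If $B\ge2$, the menu $[0,c]$ without compensation is optimal.*

*(ii) If $B<2$, the forecast mechanism is optimal for every $\eta$ in the stated range. In every environment and at every best response, its realized regret is at most $\underline{\mathcal R}$ almost surely. Moreover, $\underline{\mathcal R}<\mathcal R^*$.*

While profit is rising, the manager earns no bonus and wants to expand. Once the marginal loss exceeds $B/2$, that loss and the forgone bonus together outweigh any private benefit. She therefore aims between these two points. The lottery can carry investment slightly past the second point, and the deduction in (3) charges her for the additional loss. This is why the noise costs headquarters nothing in the worst case.

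Noise helps only because the forecast is checked against output.

**Proposition 2.** *Among mechanisms whose payments do not depend on realized profit, the minimum worst-case regret is $\mathcal R^*$, even when lotteries are allowed.*

## 4 The Limits of Deterministic Contracts

### 4.1 When the bound is sharp

Under a deterministic contract, every project passing through the same investment–profit pair is offered the same payment there. A bonus that restrains a project with falling profit is then also available to one with rising profit. The next result shows when this conflict can be managed. We read $B/(1-B)^+$ as $+\infty$ when $B\ge1$.

**Proposition 3.** *Suppose $0<B<2$.*

*(i) If $\displaystyle\alpha\le\min\Big\{\frac{B}{(1-B)^+},\ \frac{3B}{2-B}\Big\}$, then $\mathcal R^D=\underline{\mathcal R}$.*

*(ii) If $\displaystyle\alpha>\min\Big\{\frac{B}{(1-B)^+},\ \frac{9B}{2-B}\Big\}$, then $\mathcal R^D>\underline{\mathcal R}$.*

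*(iii) For every $\alpha>0$, no deterministic contract has worst-case regret equal to $\underline{\mathcal R}$.*

*In particular, when $B\le1/2$, we have $\mathcal R^D=\underline{\mathcal R}$ if and only if $\alpha\le B/(1-B)$.*

Part (i) strictly enlarges the HLYZ region for every $B<2$. Parts (ii) and (iii) answer their two open questions in the negative.

The obstruction is a chain of imitation. A manager who would overinvest at the cap must be paid to stop earlier, where profit is higher. That offer attracts a manager with an even steeper loss, who must be paid to stop earlier still. When $\alpha$ is small, the chain ends before profit is high enough to be consistent with valuable expansion. When $\alpha$ is large, it reaches an offer that a manager with a growing project would take. She must then be paid to expand, and that payment attracts the empire builder again.

### 4.2 The size of the gap

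Following the chain gives an explicit bound.

**Proposition 4.** *Suppose $0<B<2$ and $g:=B/\alpha\le2$. For $\kappa\in(0,1/2)$ with $B(1-\kappa)\le1$, put*
$$
\theta:=1+2g(1-\kappa),\qquad \Delta:=(1-2\kappa)\Big(\frac\kappa\theta\Big)^{2+g}-g\kappa\Big(1-\frac{1-2\kappa}{\theta}\Big).
$$
*Then*
$$
\mathcal R^D\ \ge\ \underline{\mathcal R}+\frac{B\Delta}{(1+g)(2+g)}\,K. \tag{4}
$$

For example, take $B=K=1$, $\alpha=100$, and $\kappa=1/3$. Then $\underline{\mathcal R}<0.498$, whereas $0.513<\mathcal R^D\le\mathcal R^*<0.517$. The bound is exact in two limits.

**Corollary 1.** *(i) Fix $0<B<2$. As $\alpha\to\infty$, both $\mathcal R^D$ and $\mathcal R^*$ converge to*
$$
\frac B2\big[1+\kappa_*^2(1-2\kappa_*)\big]K,
$$
*while $\underline{\mathcal R}$ converges to $BK/2$.*

*(ii) Fix $\lambda>0$ and let $\alpha=\lambda B/(2-B)$. For all $B<2$ sufficiently close to $2$, we have $\mathcal R^D=\underline{\mathcal R}$ if $\lambda<4$, and $\mathcal R^D>\underline{\mathcal R}$ if $\lambda>4$.*

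Thus lotteries and contractible output are complements. When the potential upside is very large, each is essentially worthless alone, yet together they lower regret by an amount that does not vanish.

### 4.3 Discussion

As in HLYZ, output is a deterministic function of investment. The forecast mechanism relies on this, and our results do not cover noisy output.

Proposition 1 solves the unrestricted problem completely. For deterministic contracts we do not determine the exact value of $\mathcal R^D$ where it exceeds $\underline{\mathcal R}$, or the exact boundary of that region when $1/2<B<2$.

## 5 Conclusion

When output is contractible, the least-regret procedure combines a spending cap, a forecast, and a bonus for restraint. A slight perturbation of the budget lets headquarters verify that the manager stopped where expansion no longer paid. Without it, headquarters sees only the level of profit, and for projects with a very large potential upside that information barely improves its guarantee.

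## Appendix A. Proof of Proposition 1

The lower bound is (2). For $B\ge2$, the uncompensated cap attains it by Proposition 1 of HLYZ. Suppose $B<2$, so that $B=2\gamma$ and $2\eta<1$. Fix an environment and write $\ell(k):=-\pi'_+(k)$, a nondecreasing function.

**Step 1: Forecasts.** If $f(k)=\pi(k)$ but $f'_+(k)\ne\pi'_+(k)$, then $f\neq\pi$ on an open interval with left endpoint $k$. These intervals are disjoint, so there are at most countably many such points.

For $a<c$ the lottery is atomless, so the payment is almost surely either zero or $W(k,\ell(k))$. This also holds for $a=c$, where both are zero. The forecast $f=\pi$ always earns $W(k,\ell(k))$. Hence the best payoff from request $a$ is the expectation of
$$
F(k):=\pi(k)+b(k)+W(k,\ell(k)).
$$
The function $F$ is bounded, continuous outside a countable set, and continuous at $c$. By dominated convergence its expectation is continuous in $a\in[0,c]$, so a best response exists.

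**Step 2: Requests.** Let $t$ be the smallest maximizer of $\pi$. Let $\tau:=\inf\{k\in[0,c]:\ell(k)>\gamma\}$, with $\tau=c$ if the set is empty.

Below $\min\{t,c\}$, the function $F=\pi+b$ is strictly increasing. For $\tau<k<k'\le c$, concavity of $\pi$ and the fact that $W$ is nonincreasing in $\ell\ge0$ give
$$
\begin{aligned}
F(k')-F(k)&\le(2\gamma-\ell(k))(k'-k)+W(k',\ell(k))-W(k,\ell(k))\\
&=-(1-2\eta)(\ell(k)-\gamma)(k'-k)<0.
\end{aligned}
$$
Every quantile of the lottery is continuous and strictly increasing in $a$. An optimal request therefore satisfies
$$
a\le\tau,\qquad a+\eta(c-a)\ge\min\{t,c\},
$$
since otherwise a small change in $a$ would raise $F$ at every quantile.

**Step 3: Realized regret.** If $t\ge c$, then $a=c$, pay is zero, and regret is at most $\alpha(K-c)=\underline{\mathcal R}$.

Suppose $t<c$. A realization $k<t$ is almost surely unpaid and lies within $\eta c$ of $t$. Its regret is at most $\alpha\eta c\le\gamma c$. For a realization $k\ge t$, note that $\ell\le\gamma$ on $[0,a)$ and that
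$$
k-a\le\frac{\eta}{1-\eta}(c-k)\le2\eta(c-k).
$$
Consequently
$$
V-\pi(k)=\int_t^k\ell\ \le\ \gamma k+2\eta(c-k)(\ell(k)-\gamma)^+=\gamma c-W(k,\ell(k)),
$$
and regret is again at most $\gamma c$ almost surely.

Declining the project has regret $V$. The request $\min\{t,c\}$ always yields profit of at least $V-\underline{\mathcal R}$, so declining is optimal only if $V\le\underline{\mathcal R}$.

Finally, a deterministic contract attains $\mathcal R^*$. Proposition 3(iii), proved independently in Appendix E, therefore gives $\underline{\mathcal R}<\mathcal R^*$. ∎

## Appendix B. Proof of Proposition 2

Fix a mechanism whose payments ignore profit. Let $\mathcal O$ be the closure of the set of pairs (expected investment, expected payment) generated by its messages. It is compact because the manager's optimal payoff is finite. By Lemma 1 of HLYZ, offering $\mathcal O$ is equivalent to a deterministic investment-only contract.

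Steps 1–3 of their Appendix C show that every such contract has a best response with regret at least $\mathcal R^*$ in a *linear* environment $\pi(k)=\sigma k$, $b(k)=\beta k$, with $0<\sigma+\beta<\alpha+B$. The best responses in $\mathcal O$ lie on a line segment on which regret is affine. We may therefore take this best response to have the largest or the smallest investment among them.

Perturb $(\sigma,\beta)$ within $[-1,\alpha]\times[0,B]$ so that $\sigma+\beta$ rises slightly in the first case and falls slightly in the second. Payoffs in linear environments depend only on expectations. Best responses to the mechanism in the perturbed environments thus give pairs that are optimal in $\mathcal O$. By revealed preference and compactness, these pairs converge to the chosen extreme best response as the perturbation vanishes.

The mechanism's worst-case regret is therefore at least $\mathcal R^*$. The HLYZ contract attains this value. ∎

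## Appendix C. Proof of Proposition 3(i)

In the remaining appendices $0<B<2$, and we rescale so that $K=1$. Write $g:=B/\alpha$ and $d:=2-B$, so that $\underline{\mathcal R}=B/(2+g)$.

Given a regret target $R$, an *outcome* is a triple $o=(k,p,z)$ with $k\in[0,1]$ and $-k\le p\le\alpha k$. It represents investment $k$, profit $p$, and payment $R-z$. We use the following affine functions of $o$:
$$
\begin{aligned}
v&:=p+z, & x&:=k-v/\alpha,\qquad y:=1-k,\\
u&:=\alpha k-p=\alpha x+z, & e&:=2z-Bx=(2+g)z-gu,\\
\mu&:=\alpha-p+z=\alpha(x+y)+2z,\quad & \nu&:=\mu+By=u+z+(\alpha+B)y,\\
n&:=p-z+Bk=\alpha+B-\nu=(1+g)v-e.
\end{aligned}
$$
Regret at $o$ is at most $R$ exactly when $V\le v$. Up to constants, the manager's payoff is $-\mu$ when $b=0$, and it is $n$ when $b(k)=Bk$. Always $u\ge0$.

**Step 1: Tie breaking.** It suffices to find, for each $R\in(\underline{\mathcal R},\alpha)$, a contract under which every environment has *some* best response with regret at most $R$. This follows from a standard device (see Carroll, 2015; Dütting, Roughgarden, and Talgam-Cohen, 2021).

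Replace $w$ by $(1-\epsilon)w+\epsilon(p+1)$, which is nonnegative and upper semicontinuous. The manager now maximizes her old payoff plus $\epsilon$ times headquarters' old payoff. So every new best response gives headquarters at least as high an old payoff as every old best response. Pay rises by at most $\epsilon(1+\alpha)$, and worst-case regret is at most $R+\epsilon(1+\alpha)$.

**Step 2: The contract.** Let $\bar k:=1-R/\alpha$, and note that $R>B\bar k/2$. Consider outcomes satisfying
$$
k\le\bar k,\qquad R-\tfrac B2(\bar k-k)\le z\le\min\{R,x\}. \tag{5}
$$
They have $z>Bk/2$ and $\alpha y\ge R>Bk/2$. Hence $u>0$, and $U:=\alpha-n=u+\alpha y-Bk+z$ satisfies
$$
U>u+(\alpha y-Bk/2)>u. \tag{6}
$$
Let $S$ be the compact set of outcomes that satisfy (5) and
$$
e\,u^{1+g}\ge(B-gU)\,U^{1+g}. \tag{7}
$$
Use the menu $[0,\bar k]$. Let $w(k,p)$ be the largest value of $R-z$ with $(k,p,z)\in S$, or zero if there is none. This schedule is nonnegative and upper semicontinuous.

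Fix an environment, and let $o=(k,p,z)$ be the outcome of the smallest best response. Then $z>0$, and $o\in S$ whenever $z<R$. Suppose, for a contradiction, that $V>v$. Let $t$ maximize $\pi$, so that $t\neq k$.

**Step 3: Overinvestment, $t<k$.** Let $\ell:=-\pi'_-(k)\le1$. Concavity gives $z<V-p\le\ell(k-t)$. Also $t\ge V/\alpha>v/\alpha$, so $k-t<x$. It follows that
$$
z<\ell x\le x,\qquad \ell>z/k>B/2.
$$

We check that $o\in S$ even if $z=R$. Condition (5) is clear. An unpaid best response maximizes $\pi+b$ on the menu, so $\ell\le B$ and $gu=Bx+gR>(1+g)R$. The function $\psi(h):=((2+g)R-gh)h^{1+g}$ is decreasing where $gh\ge(1+g)R$. By (6) and $(2+g)R>B$,
$$
e\,u^{1+g}=\psi(u)\ge\psi(U)\ge(B-gU)U^{1+g}.
$$

For small $\delta>0$, consider
$$
o_\delta:=\big(k-\delta,\ \pi(k-\delta),\ z_\delta\big),\qquad z_\delta:=z+\pi(k-\delta)-p-B\delta.
$$
This outcome has the same $n$ and $U$ as $o$. At $\delta=0$, the right derivatives of $z$ and $u$ are $\ell-B$ and $-(\alpha+\ell)$. That of $e\,u^{1+g}$ is therefore
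$$
(1+g)(2\alpha+B)\,u^g\,(\ell x-z)>0.
$$
So (7) persists. The lower bound on $z$ in (5) persists because $\ell>B/2$, and $z<x$ persists by continuity. Hence either $o_\delta\in S$ or $z_\delta>R$.

In both cases the payment at $k-\delta$ is at least $R-z_\delta$. The manager gains at least $B\delta$ in profit plus pay, and loses at most $B\delta$ in private benefits. Thus $k-\delta$ is a smaller best response, a contradiction.

**Step 4: Underinvestment, $t>k$.** If $z=R$, the manager is unpaid and would gain from expanding, so $k=\bar k$. Then $V-p\le\alpha(1-\bar k)=z$, contrary to $V>v$.

Hence $o\in S$, and $k>0$ because $u>0$. Concavity gives $z<V-p\le py/k$, that is, $v>z/y$. Condition (5) gives $e\le dz$. Put $\xi:=u/U$. Since $B-gU=gn=g[(1+g)v-e]$, condition (7) yields
$$
gz\Big[\frac{1+g}{y}-d\Big]<gn\le dz\,\xi^{1+g}.
$$
Therefore
$$
g(1+g)<d\,y\,(g+\xi^{1+g}). \tag{8}
$$
By (6) and $u\le\alpha k$,
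$$
0<\xi<1,\qquad \xi\le\frac{k}{1-gk/2},\qquad\text{and so}\qquad k\ge\frac{\xi}{1+g\xi/2}. \tag{9}
$$

If $g\ge1/2$, then (9) implies
$$
\frac{y\,\xi^{1+g}}{k}\le\sqrt\xi\Big(1-\frac{3\xi}4\Big)+\frac{g-1/2}{2}\le\frac49+\frac{g-1/2}{2}<g.
$$
So $y(g+\xi^{1+g})\le g$, and (8) forces $d>1+g$.

If $g<1/2$, then $k\ge\xi/(1+\xi/4)$, and the same computation gives $y(\frac12+\xi^{3/2})\le\frac12$. Also $y\xi\le\xi(1-3\xi/4)\le\frac13$. Convexity of $h\mapsto y(h+\xi^{1+h})$ on $[0,\frac12]$ gives $y(g+\xi^{1+g})\le(1+g)/3$. So (8) forces $d>3g$.

The hypothesis of part (i) is exactly $d\le\min\{1+g,3g\}$, which rules out both cases. ∎

## Appendix D. Proof of Proposition 4

Fix a deterministic contract with worst-case regret $R-\varepsilon$, where $\varepsilon>0$, and let $\bar k:=\max\mathcal K$. By (2),
$$
1-R/\alpha<\bar k<2R/B. \tag{10}
$$
Call an outcome *available* if
$$
k\in\mathcal K,\qquad v\ge0,\qquad \max\{\varepsilon,\ R-w(k,p)\}\le z\le R.
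$$
The available outcomes form a compact set because $w$ is upper semicontinuous. Every best response gives an available outcome with $v\ge V+\varepsilon$. We obtain contradictions by finding nonempty closed sets of available outcomes on which $v$ has no maximum. Primes denote values at a second outcome $o'$.

**Lemma D.1.** *Let $o$ be available.*

*(a) If $0<\ell\le1$ and $z\le\ell x$, some available $o'$ has $v'>v$, $\nu'\le\nu$, and $p'+\ell k'\le p+\ell k$.*

*(b) If $0<s\le\alpha$, $p\ge sk$, and $z\le sy$, some available $o'$ has $v'>v$, $\mu'\le\mu$, $\nu'\le\nu$, and*
$$
s(k'-k)\ge p'-p>(sy-z)/2.
$$

*Proof.* (a) Take $\pi(h)=\min\{\alpha h,\ p+\ell(k-h)\}$ and $b(h)=Bh$. We have $0<x\le k$, so $p+\ell k\ge p+\ell x\ge v\ge0$. Hence the environment is admissible, $\pi(k)=p$, and $V\ge\pi(v/\alpha)=v$. Let $o'$ be the outcome of a best response. Then $v'>v$ and $p'\le p+\ell(k-k')$. The manager could have chosen $k$ and been paid at least $R-z$, so $\nu'\le\nu$.

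(b) Take $\pi(h)=\min\{\alpha h,\ p+s(h-k)\}$ and $b=0$. This is admissible, with $\pi(k)=p$ and $V=p+sy\ge v$. A best response has $v'>p+sy$, $\mu'\le\mu$, and $p'-p\le s(k'-k)$. Since $2p=v+\alpha-\mu$, we get $2(p'-p)>sy-z\ge0$. Thus $k'>k$, and so $\nu'\le\nu$. ∎

Comparing coefficients of $k$, $p$, and $z$ verifies the identity
$$
e+(1+g)\frac{2\ell-B}{\alpha+\ell}\,u=(2+g)\Big[\nu-(\alpha+B)+\frac{\alpha+B}{\alpha+\ell}(p+\ell k)\Big]. \tag{11}
$$

**Lemma D.2.** *Every available outcome has $e>0$.*

*Proof.* Otherwise, choose an available outcome with $e\le0$ and maximal $v$. Lemma D.1(a) applies with $\ell=B/2$. By (11), it gives $e'\le e$ and $v'>v$, a contradiction. ∎

Fix $\ell_0\in(B/2,1]$. For available outcomes define
$$
\rho_\ell:=\Big(\frac{2\ell-B}{\alpha+\ell}\Big)^{1/(2+g)},\qquad G_\ell:=\frac{\rho_\ell^{-(1+g)}e+(1+g)\rho_\ell u}{2+g},\qquad G:=\inf_{B/2<\ell\le\ell_0}G_\ell.
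$$
The coefficient $\rho_\ell$ increases with $\ell$. The derivative of $G_\ell$ in $\rho_\ell$ has the sign of
$$
(2\ell-B)u-(\alpha+\ell)e=(2\alpha+B)(\ell x-z).
$$
Hence $G=G_{z/x}=(e\,u^{1+g})^{1/(2+g)}$ if $z\le\ell_0x$, and $G=G_{\ell_0}$ if $z\ge\ell_0x$. In particular, $G$ is continuous.

**Lemma D.3.** *Let $0\le j\le\rho_{\ell_0}^{-(1+g)}$. If $o$ is available and $z\le\ell_0x$, some available $o'$ has $v'>v$, $\nu'\le\nu$, and $G(o')-j\nu'\le G(o)-j\nu$.*

*Proof.* Apply Lemma D.1(a) with $\ell=z/x\in(B/2,\ell_0]$. By (11), $G_\ell-j\nu$ is a constant plus a nonnegative combination of $\nu$ and $p+\ell k$, so it does not increase. Finally, $G(o')\le G_\ell(o')$ and $G(o)=G_\ell(o)$. ∎

**Lemma D.4.** *Let $n_0\ge0$ and $\bar e:=gn_0+(1+g)(2+g)(R-\underline{\mathcal R})$. If $\ell_0\bar e\le(2\ell_0-B)R$, some available outcome has $n=n_0$ and $G^{2+g}\le\bar e\,\nu^{1+g}$.*

*Proof.* Take $(k,p,z)=(\bar k,\ n_0+R-B\bar k,\ R)$, which has $n=n_0$. By (10), $p\ge-\bar k$ and
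$$
0<v<n_0+(2+g)(R-\underline{\mathcal R}).
$$
So $e=(1+g)v-n_0<\bar e$. Since $e=2R-Bx$, the hypothesis gives $z\le\ell_0x$. Then $u>0$, so the triple is an available outcome. The bound on $G$ follows from $u\le\nu$. ∎

We now prove the proposition. By (2), we may assume $\Delta>0$. Let $R$ be the right side of (4), and suppose that some contract has worst-case regret below $R$.

**Step 1: Two functions with a common tangent.** Set
$$
\ell_0:=B(1-\kappa),\quad s_0:=\frac{B\kappa}{\theta},\quad n_0:=B\kappa-s_0(1-2\kappa),\quad j:=\frac{\rho_{\ell_0}s_0}{B},\quad i:=\frac{\ell_0\sqrt{s_0}}{\alpha B}.
$$
Then $s_0<B/2\le\alpha$ and $0<n_0<B-\ell_0$. Also $\rho_{\ell_0}<1$ and $j<1$, so $j$ meets the condition of Lemma D.3. The definitions give
$$
\alpha(s_0+\ell_0)+2s_0\ell_0=\alpha B, \tag{12}
$$
which implies $2i\sqrt{s_0}<1$.

Define
$$
H_s:=\frac{z+sy}{2\sqrt s}=\frac{\mu+(p-sk)+s-\alpha}{2\sqrt s},\qquad H:=\inf_{0<s\le s_0}H_s.
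$$
Then $H=H_{z/y}=\sqrt{zy}$ if $z\le s_0y$, and $H=H_{s_0}$ if $z\ge s_0y$. So $H$ is continuous on the available outcomes. Let
$$
T:=(2\ell_0-B)(z-s_0y)+2s_0(z-\ell_0x).
$$
Expanding in $(x,y,z)$ and using (12) gives
$$
G_{\ell_0}-j\nu=\frac{(\alpha+B)\,T}{B(\alpha+\ell_0)\rho_{\ell_0}^{1+g}},\qquad H_{s_0}-i\mu=\frac{T}{2B\sqrt{s_0}}. \tag{13}
$$

**Step 2: An extreme outcome.** Let $D$ be the compact set of available outcomes that satisfy $n\ge n_0$ and at least one of
$$
\text{(G)}\quad G\le j\nu,\qquad\qquad\text{(H)}\quad H\le i\mu.
$$
With our choices, the constant in Lemma D.4 is
$$
\bar e=gn_0+B\Delta=(2\ell_0-B)(s_0/B)^{2+g}=j^{2+g}(\alpha+\ell_0).
$$
The lemma applies because $\bar e\le(2\ell_0-B)/4$ and $R\ge B/(2+g)\ge\ell_0/4$. Its outcome has $\nu=\alpha+B-n_0\ge\alpha+\ell_0$, and so satisfies (G). Thus $D$ is nonempty. Choose $o\in D$ with maximal $v$.

By (13), three implications hold:

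- $T\le0$ implies both (G) and (H).
- If $z\ge\ell_0x$, then (G) implies $T\le0$.
- If $z\ge s_0y$, then (H) implies $T\le0$.

Suppose $z\le\ell_0x$. If $z\le s_0y$, then $T\le0$ by definition. If $z>s_0y$, then (H) implies (G). So (G) holds in either case, and Lemma D.3 contradicts the choice of $o$.

Hence $z>\ell_0x$. Now (G) implies (H), so (H) holds. If $z>s_0y$, then $T>0$ by definition, contradicting (H). Therefore $s:=z/y$ lies in $(0,s_0]$.

**Step 3: A growing project passes through this outcome.** We claim that $p\ge sk$, or equivalently $v\ge s$. Suppose $v<s$. From $x+y=1-v/\alpha$ and $x<sy/\ell_0$ we obtain
$$
y>Y(s):=\frac{\ell_0(1-s/\alpha)}{\ell_0+s}.
$$
Since $\nu=\alpha-v+(2s+B)y$, it follows that
$$
\nu>N(s):=\alpha-s+(2s+B)Y(s)=\Big(1-\frac s\alpha\Big)\Big[\alpha+\frac{\ell_0(2s+B)}{\ell_0+s}\Big].
$$
Both factors are positive and concave on $[0,s_0]$, the second because $2\ell_0>B$. So $N$ is log-concave, and $N(s)\ge\min\{N(0),N(s_0)\}$.

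We have $N(0)=\alpha+B$. With $h:=s_0\ell_0/\alpha$, equation (12) gives
$$
Y(s_0)=\frac{\ell_0-h}{B-2h}\ge\frac{\ell_0}B=1-\kappa,
$$
so $N(s_0)\ge\alpha+B-n_0$. Thus $\nu>\alpha+B-n_0$, contrary to $n\ge n_0$. This proves the claim.

**Step 4: The contradiction.** Lemma D.1(b) now applies with this $s$. It gives an available $o'$ with $v'>v$, $n'\ge n_0$, $\mu'\le\mu$, and $p'-sk'\le p-sk$. Because $2i\sqrt s<1$, the function $H_s-i\mu$ is nondecreasing in $\mu$ and in $p-sk$. Hence
$$
H(o')-i\mu'\le H_s(o')-i\mu'\le H_s(o)-i\mu=H(o)-i\mu\le0.
$$
So $o'\in D$, contradicting the maximality of $v$. ∎

## Appendix E. Proofs of Proposition 3(ii)–(iii) and Corollary 1

**Proof of Proposition 3(ii).**

**Step 1: The case $B<1$ and $\alpha>B/(1-B)$.** Define
$$
s:=\min\Big\{\frac{\alpha-(1+\alpha)B}{2+\alpha},\ \frac{B}{4(1+g)}\Big\}\in(0,\alpha).
$$
Suppose $\mathcal R^D=\underline{\mathcal R}$. For each $R>\underline{\mathcal R}$, take a contract with worst-case regret below $R$. We apply Lemmas D.1–D.4 with $\ell_0=1$ and $j=n_0=0$. All limits below are as $R\downarrow\underline{\mathcal R}$.

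We have $\bar e\to0$. For $R$ near $\underline{\mathcal R}$, Lemma D.4 gives an available outcome with
$$
n\ge0,\qquad G\le\delta:=\big[\bar e\,(\alpha+B)^{1+g}\big]^{1/(2+g)}.
$$
Among all such outcomes, choose $o$ with maximal $v$. Lemma D.3 implies $z>x$, so $G_1(o)\le\delta\to0$. Since $e$ and $u$ are nonnegative, both tend to zero, and so does $z=(e+gu)/(2+g)$.

The inequality $z>x$ says that $(1+\alpha)z>\alpha k-p$, while $n\ge0$ says that $z\le p+Bk$. Together they give $p\ge sk$. By (10), $y>1-2R/B$, and this bound tends to $g/(2+g)>0$. So eventually $z\le sy/2$.

Lemma D.1(b) then gives an available $o'$ with $\mu'\le\mu$, $p'-p\le s(k'-k)$, and $k'-k>y/4$. Since $e=(2+g)(\mu-\alpha)+2(1+g)p-Bk$,
$$
e'\le e+\big[2(1+g)s-B\big](k'-k)\le e-By/8.
$$
The right side is eventually negative, contradicting Lemma D.2.

**Step 2: The case $\alpha>9B/(2-B)$.** If $B<7/8$, then $9B/(2-B)>B/(1-B)$, and Step 1 applies. Suppose $B\ge7/8$, so that $g<d/9\le1/8$. Apply Proposition 4 with $\kappa=B/4$, which is allowed because $B(1-B/4)\le1$. Then
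$$
\frac{\Delta}{\kappa^2}=\frac{d}{2\theta^2}\Big(\frac\kappa\theta\Big)^g-\frac g\kappa\Big(1-\frac{1-2\kappa}{\theta}\Big). \tag{14}
$$
Here $\kappa\ge7/32$ and $\theta<6/5$, so $\kappa/\theta>35/192>(4/5)^8$. The first term of (14) therefore exceeds
$$
\frac d2\cdot\frac{25}{36}\cdot\frac45=\frac{5d}{18}.
$$
The subtracted term is at most
$$
\frac d9\Big(\frac1{6\kappa}+\frac53\Big)\le\frac{17d}{63}<\frac{5d}{18}.
$$
Hence $\Delta>0$. ∎

**Proof of Proposition 3(iii).** Suppose a contract has worst-case regret $\underline{\mathcal R}$. By (2), its largest investment satisfies $B\bar k/2=\underline{\mathcal R}$. So the set
$$
\{k\in\mathcal K:\ w(k,-Bk/2)\ge\underline{\mathcal R}-Bk/2\}
$$
contains $\bar k$. It is closed by upper semicontinuity. Let $k$ be its least element.

Suppose $k>0$. For small $\delta>0$, take $b(h)=Bh$ and
$$
\pi(h)=\min\{\alpha h,\ -Bh/2+\delta(k-h)\},\qquad\text{so that}\qquad V=\frac{\alpha\delta k}{\alpha+B/2+\delta}.
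$$
With target $R=\underline{\mathcal R}$, a best response $o'$ has $v'\ge V$. It also has $n'\ge0$, since the manager can choose $k$. Moreover,
$$
n'+v'=2p'+Bk'\le2\delta(k-k').
$$
Hence $k-k'\ge\alpha k/(2\alpha+B+2\delta)$, and $n',v'\to0$ as $\delta\to0$. A limit point of these outcomes has $k'<k$, $p'=-Bk'/2$, and $z'=Bk'/2$. By upper semicontinuity, $k'$ belongs to the displayed set, contradicting minimality. So $k=0$ and $w(0,0)\ge\underline{\mathcal R}$.

Now take $\pi(h)=\delta h$ and $b=0$. The manager can invest zero, so a best response has $z'\le p'=\delta k'$. The regret bound gives $p'+z'\ge\delta$. Thus $k'\ge1/2$ and $0\le z'\le\delta$. With target $R=\underline{\mathcal R}+\delta$, this best response is an available outcome with
$$
e=(2+g)(z'+\delta)+gp'-Bk'\le(4+3g)\delta-B/2.
$$
For small $\delta$ this contradicts Lemma D.2. ∎

**Proof of Corollary 1.** (i) As $\alpha\to\infty$, equation (1) gives $\zeta\to1$ and the stated limit of $\mathcal R^*$. With $\kappa=\kappa_*$, we have $g\to0$ and $\Delta\to\kappa_*^2(1-2\kappa_*)$. The right side of (4) then has the same limit, and $\mathcal R^D\le\mathcal R^*$ completes the argument.

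(ii) Here $g=d/\lambda\to0$ as $B\to2$. Appendix C derives (8) and (9) without using the hypothesis of Proposition 3(i). For $g<2$, condition (9) gives
$$
y\,\xi^{1+g}\le\frac{k(1-k)}{1-g/2}\le\frac1{4-2g}.
$$
So (8) requires $1+g<\lambda\big[g+1/(4-2g)\big]$. If $\lambda<4$, this fails for small $g$, and therefore $\mathcal R^D=\underline{\mathcal R}$.

If $\lambda>4$, take $\kappa=B/4$. By (14), $\Delta/(g\kappa^2)\to\lambda/2-2>0$, and Proposition 4 gives $\mathcal R^D>\underline{\mathcal R}$. ∎
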